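\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{block}[equation]{}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}

\title[Monodromy and $\mu$-constant deformations]{The monodromy of Brieskorn--Pham singularities and their $\mu$-constant deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semi-quasi-homogeneous germs are the basic source of periodic monodromies in every dimension. Varchenko proved in 1982 that their small $\mu$-constant deformations are again semi-quasi-homogeneous. We prove the same for their $\mu$-constant limits, for a class of weights which includes those of all Brieskorn--Pham polynomials. Hence the germs joined to $x_1^{a_1}+\dots+x_n^{a_n}$ by a $\mu$-constant family are exactly the semi-quasi-homogeneous germs with weights $1/a_i$. The weighted coordinates are recovered from the Lefschetz numbers of the monodromy, by means of a sharp extension of the Milnor--Orlik formula to non-isolated singularities.
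\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{PS}, P.~Portilla Cuadrado and B.~Sigur{\dh}sson identified the monodromies of reduced functions on isolated surface singularities with the mixed t\^ete-\`a-t\^ete twists. A'Campo's pure twists are the freely periodic ones among them. For plane curves these come from the semi-quasi-homogeneous germs. Such germs have freely periodic monodromy in any dimension, and it is natural to ask whether this structure is an invariant of equisingularity. We study this question for families with constant Milnor number $\mu$.

In \cite{Var}, A.~Varchenko proved that being semi-quasi-homogeneous is an \emph{open} condition in such a family. This is the basis of the equimultiplicity theorems of Greuel \cite{Gre} and O'Shea \cite{OS}. Whether the condition is also \emph{closed} is a different matter, because the weighted coordinates may have no limit; see Example \ref{ex:final}. The answer is classical for plane curves, and it is elementary when no weight exceeds twice the smallest one. To our knowledge it was not known in general, even for Brieskorn--Pham polynomials. Recent work shows that $\mu$-constant families are equimultiple \cite{FP} and, completing \cite{LR}, topologically trivial also for surfaces \cite{OAI}. These statements do not provide weighted coordinates. Our main result is

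\begin{thmA}\label{thm:A}
Let $a_1,\dots,a_n\geq2$ be integers. A holomorphic germ can be joined to $x_1^{a_1}+\dots+x_n^{a_n}$ by a $\mu$-constant family if and only if it is semi-quasi-homogeneous with weights $1/a_1,\dots,1/a_n$ in suitable coordinates.
\end{thmA}

So for these singularities the whole $\mu$-homotopy class, whose moduli space was constructed by Hertling \cite{Her}, consists of germs of the kind studied in \cite{GHP}. In particular the $\mu$-constant stratum is smooth at each of its members.

We prove more: it is enough that every weight which exceeds twice the smallest one is the reciprocal of an integer. We do not settle the question for the remaining systems of weights.

The proof uses the monodromy, and it also gives a statement in which no family appears.

\begin{thmA}\label{thm:B}
Let $3\leq a_1\leq\dots\leq a_n$ be integers. Let $f:(\C^n,0)\to(\C,0)$ be an isolated singularity whose monodromy has the same characteristic polynomial as that of $\sum x_i^{a_i}$. Let $0<b_1\leq\dots\leq b_n$, and suppose that in some coordinates every monomial $x^\alpha$ of $f$ satisfies $\sum\alpha_i/b_i\geq1$. Then
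$$(b_1,\dots,b_n)\leq(a_1,\dots,a_n)$$
lexicographically. If equality holds, then $f$ is semi-quasi-homogeneous with weights $1/a_i$.
\end{thmA}

The largest such sequence $(b_i)$ is the resolution invariant of \cite{ATW}. Its first entry is the multiplicity, and the bound $b_1\leq a_1$ is the classical one coming from A'Campo's formula \cite{AC}. To reach the other entries we compute Lefschetz numbers by counting arcs, following Denef and Loeser \cite{DL}, and we apply

\begin{thmA}\label{thm:C}
Let $p\in\C[x_1,\dots,x_k]$ be weighted homogeneous of degree $1$ for rational weights $0<w_i<1/2$. Then
$$\bigl|1-\chi(p^{-1}(1))\bigr|\leq\prod_{i=1}^k\Bigl(\frac1{w_i}-1\Bigr),$$
with equality if and only if $p$ has no critical point outside the origin.
\end{thmA}

For an isolated critical point the equality is the formula of Milnor and Orlik \cite{MO}. For equal weights the theorem follows from Massey's Pl\"ucker formula for L\^e numbers \cite{Mas}. Our proof uses the relation between the Milnor fiber and the normal cone of the critical scheme, known from \cite{PP,Beh}, which we prove directly in the form needed. The construction of coordinates as derivatives of $f$ in Section \ref{sec:main} is Hironaka's idea of maximal contact, in the weighted form of \cite{ATW}.

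The text is organized as follows. Sections \ref{sec:mon} and \ref{sec:sqh} collect notation and known results on monodromy and on weights. Section \ref{sec:fibers} proves Theorem \ref{thm:C}, and Section \ref{sec:lef} proves Theorem \ref{thm:B}. Section \ref{sec:main} opens with the specialization theorem, continues with two lemmas and its proof, and then deduces Theorem \ref{thm:A}. An example closes the work.

\section{The monodromy}\label{sec:mon}

\begin{block}
Let $\mm$ be the maximal ideal of $\C\{x_1,\dots,x_n\}$. By an \emph{isolated singularity} we mean a germ $f\in\mm^2$ with finite Milnor number $\mu(f)$. Let $M$ be its Milnor fiber and $h$ its monodromy. We write $\Lambda_m(f)$ for the Lefschetz number of $h^m$, so that
$$1-\Lambda_m(f)=(-1)^n\operatorname{tr}\bigl(h^m\mid\widetilde H_{n-1}(M)\bigr).$$
The characteristic polynomial of $h$ on $\widetilde H_{n-1}(M)$ determines $\mu(f)$ and all the $\Lambda_m(f)$.
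\end{block}

\begin{thm}[{\cite[Theorem 1.1]{DL}}]\label{thm:DL}
For $m\geq1$, the number $\Lambda_m(f)$ is the Euler characteristic of
$$X_m=\bigl\{\gamma\in(\tau\C[\tau]/\tau^{m+1})^n : f(\gamma)\equiv\tau^m \bmod \tau^{m+1}\bigr\}.$$
\end{thm}

The theorem is stated there for polynomials. It applies to $f$ by finite determinacy.

\begin{block}\label{bloc:families}
Limits of germs are always taken coefficient by coefficient. A \emph{$\mu$-constant family} is a continuous family of isolated singularities $f_s$, $s\in[0,1]$, with $\mu(f_s)$ independent of $s$. By finite determinacy we may take the $f_s$ to be polynomials of bounded degree. In such a family the characteristic polynomial of the monodromy is constant \cite{LR}, and so is the multiplicity \cite[Theorem 1.1]{FP}. We use the second fact only to deal with weights equal to $1/2$.
\end{block}

\section{Semi-quasi-homogeneous germs}\label{sec:sqh}

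\begin{definition}
Fix coordinates $x$ and positive weights $w=(w_1,\dots,w_n)$. The \emph{weight} of $x^\alpha$ is $\sum\alpha_iw_i$. A germ has \emph{order at least $1$} if all its monomials have weight at least $1$. Its \emph{principal part} is then the sum of its terms of weight $1$, which may be zero.

Let $1/2\geq w_1\geq\dots\geq w_n>0$ be rational. A germ is \emph{semi-quasi-homogeneous of type $w$} if, in some coordinates, it has order at least $1$ and its principal part has an isolated critical point. We call $w$ \emph{admissible} if $1/w_i\in\ZZ$ whenever $w_i>2w_n$.
\end{definition}

\begin{block}\label{bloc:known}
We use three known results.
\begin{enumerate}
\item If $f$ is semi-quasi-homogeneous of type $w$, then $\mu(f)=\prod(1/w_i-1)$ and
\begin{equation}\label{eq:MO}
1-\Lambda_m(f)=\prod_{i:\ mw_i\in\ZZ}(1-1/w_i).
\end{equation}
This is \cite{MO} for the principal part, which is joined to $f$ by a $\mu$-constant family.
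\item If an isolated singularity $f$ has order at least $1$ and $\mu(f)=\prod(1/w_i-1)$, then it is semi-quasi-homogeneous of type $w$ \cite{FT}.
\item If $f$ is semi-quasi-homogeneous of type $w$, then the $\mu$-constant stratum in its miniversal unfolding is smooth and consists of semi-quasi-homogeneous germs of type $w$ \cite{Var}. The general case follows from the weighted homogeneous one by rescaling and by openness of versality.
\end{enumer}
\end{block}

\begin{block}\label{bloc:split}
Suppose that exactly $r$ weights equal $1/2$, and let $w'$ consist of the others. Then $f$ is semi-quasi-homogeneous of type $w$ if and only if it is right equivalent to $x_1^2+\dots+x_r^2+g(x_{r+1},\dots,x_n)$ with $g$ semi-quasi-homogeneous of type $w'$. Indeed, the quadratic part of the principal part must be a nondegenerate form in $x_1,\dots,x_r$, and completing squares only adds terms of weight at least $1/2$ to these variables. Here $g\in\mm^3$, and $g$ is determined by $f$ up to right equivalence.
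\end{block}

\begin{definition}
Given coordinates $Y=(Y_1,\dots,Y_n)$, let $F^c$ be the ideal generated by the monomials $Y^\alpha$ of weight at least $c$. We call $F=(F^c)_c$ a \emph{filtration of type $w$}. Any coordinate system which defines $F$ in this way is \emph{adapted} to $F$.
\end{definition}

\begin{lemma}\label{lem:adapted}
If $Z$ is a coordinate system and $Z_i\in F^{w_i}$ for all $i$, then $Z$ is adapted to $F$.
\end{lemma}

\begin{proof}
Let $Y$ be adapted. The automorphism $Y_i\mapsto Z_i$ maps each $F^c$ into itself. The image has the same finite codimension as $F^c$, so it equals $F^c$.
\end{proof}

\section{Weighted homogeneous Milnor fibers}\label{sec:fibers}

In this section we prove Theorem \ref{thm:C}. For $k=0$ both sides equal $1$, so let $k\geq1$. We allow $p=0$. Write $w_i=d_i/d$ with positive integers $d_i,d$, and write $\partial p=(\partial_1p,\dots,\partial_kp)$. Euler's identity reads $\sum d_ix_i\partial_ip=d\cdot p$.

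\begin{block}
Let $(x,\xi)$ be coordinates on $\C^k\times\C^k$. Let $\mathcal W\subset\C^{2k}\times\C$ be the closure of
$$\{(x,\xi,\varepsilon):\ \varepsilon\neq0,\ \varepsilon\xi=\partial p(x)\}.$$
It is irreducible and flat over the $\varepsilon$-line. Denote its fibers by $W_\varepsilon$, and let $C$ be the cycle of $W_0$. It has pure dimension $k$, and its support contains $(x,0)$ for every critical point $x$ of $p$.

Let a torus $T=(\C^*)^2$, with basic characters $\alpha,\beta$, act so that $x_i$ has weight $d_i\alpha$ and $\xi_i$ has weight $\beta-d_i\alpha$. This action permutes the fibers $W_\varepsilon$ with $\varepsilon\neq0$, so it preserves $C$. Let $P(\alpha,\beta)$ be the equivariant class of $C$, also called its multidegree \cite[Chapter 8]{MS}. It is a homogeneous polynomial of degree $k$.

The subtorus $(\alpha,\beta)=(1,d)$ preserves each $W_\varepsilon$. The fiber $W_1$ is a complete intersection of equations of weights $d-d_i$. By flatness,
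\begin{equation}\label{eq:Pd}
P(1,d)=\prod_i(d-d_i).
\end{equation}
\end{block}

\begin{lemma}\label{lem:degree}
For large real $\lambda$, the map $x\mapsto\lambda\,\partial p(x)-\bar x$ has no zero on the unit sphere $S\subset\C^k$, and its degree there is $(-1)^k\bigl(1-\chi(p^{-1}(1))\bigr)$.
\end{lemma}

\begin{proof}
The map is $-\overline V$, where $V=x-\lambda\overline{\partial p}=x-\lambda\nabla\re p$. So we must show that $\deg V=1-\chi(p^{-1}(1))$.

The function $\varphi=\re p|_S$ has finitely many critical values. Take $\delta>0$ below all the positive ones, and take $\lambda>1/\delta$. The component of $V$ tangent to $S$ is $-\lambda\nabla\varphi$. Where it vanishes we have $\overline{\partial p}=\kappa x$ with $\kappa$ real, and Euler's identity gives
$$d\cdot p(x)=\kappa\sum d_i|x_i|^2.$$
So either $\varphi\leq0$ and $\kappa\leq0$, or $\kappa\geq\varphi>\delta$. In the first case $V$ points out of the unit ball, and in the second it points in. In particular $V$ has no zero on $S$.

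By Morse's index formula \cite{Mor}, $1-\deg V$ is the total index of the tangential component at the zeros where $V$ points in. The field $-\nabla\varphi$ points out of $\{\varphi\geq\delta\}$ along its boundary, so this index is $\chi(\{\varphi\geq\delta\})=\chi(\{\varphi>0\})$. Finally, weighted scaling shows that $\{\varphi>0\}$ is homotopy equivalent to $\{\re p>0\}\subset\C^k$, and that the latter is the product of $p^{-1}(1)$ with a half-plane.
\end{proof}

\begin{lemma}\label{lem:P0}
We have $P(1,0)=(-1)^k\bigl(1-\chi(p^{-1}(1))\bigr)\prod_id_i$.
\end{lemma}

\begin{proof}
First we show that $C$ lies in $N=\{\sum d_ix_i\xi_i=0\}$. A point of $W_0$ is the limit at $\tau=0$ of an analytic arc $(x(\tau),\xi(\tau),\varepsilon(\tau))$ in $\mathcal W$ with $\varepsilon\not\equiv0$. Each $\partial_ip(x(\tau))$ has order at least $\ord\varepsilon$. Hence $p(x(0))=0$, and the chain rule gives $\ord p(x(\tau))>\ord\varepsilon$. Therefore $\sum d_ix_i\xi_i=d\cdot p/\varepsilon$ tends to $0$.

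Put $\pi(x,\xi)=\xi-\bar x$. On $N$ we have
$$\sum d_i|\pi_i|^2=\sum d_i\bigl(|x_i|^2+|\xi_i|^2\bigr).$$
So $\pi$ is proper on $C$ and vanishes there only at the origin. It follows that, for small $\varepsilon$, the map $\pi$ has no zero on the intersection of $W_\varepsilon$ with the boundary of $\{|x|<1,\ |\xi|<2\}$. The algebraic number of zeros of $\pi$ on $W_\varepsilon$ in this region is then independent of small $\varepsilon$. By Lemma \ref{lem:degree},
$$\deg(\pi|_C)=(-1)^k\bigl(1-\chi(p^{-1}(1))\bigr).$$

For the circle $(\alpha,\beta)=(1,0)$, the functions $\xi_i$ and $\bar x_i$ have the same weight. Thus the homotopy
$$H_\theta(x,\xi)=\bigl(\theta x,\ \xi-(1-\theta)\bar x\bigr),\qquad 0\leq\theta\leq1,$$
is equivariant. It is proper on $C$, because $\pi\circ H_\theta=\pi$. It joins the inclusion to the map $(0,\pi)$. In equivariant Borel--Moore homology we get $[C]=\deg(\pi|_C)\,[\{x=0\}]$, and the class of $\{x=0\}$ is $\prod d_i$.
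\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Degenerate each irreducible component of $C$ to the scheme defined by an initial monomial ideal. This preserves the $T$-graded Hilbert function and the multidegree. The support of the limit is a union of coordinate subspaces. All of them have dimension $k$, since the limit is a fiber of an irreducible family over a line. Such a subspace is given by $x_i=0$ for $i\in I$ and $\xi_j=0$ for $j\in J$, with $|I|+|J|=k$. Hence
$$P(\alpha,\beta)=\sum_{I,J}n_{I,J}\prod_{i\in I}(d_i\alpha)\prod_{j\in J}(\beta-d_j\alpha),\qquad n_{I,J}\geq0.$$
Since $d_j<d-d_j$, we get $|P(1,0)|\leq P(1,d)$, and the inequality is strict if some subspace has $J\neq\emptyset$. By \eqref{eq:Pd} and Lemma \ref{lem:P0}, this is the inequality of the theorem.

Suppose that $p$ has a critical point $x\neq0$. The component of $C$ through $(x,0)$ contains the orbit of this point. So the part of degree $0$ in $\xi$ of its coordinate ring is infinite dimensional. The same then holds for its limit, which therefore contains some $x_i$-axis. A subspace of the limit containing this axis has $|I|<k$, so $J\neq\emptyset$ and the inequality is strict. If there is no such critical point, equality holds by \cite{MO}.
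\end{proof}

\section{Lefschetz numbers and weights}\label{sec:lef}

\begin{lemma}\label{lem:arcs}
Let $c_1,\dots,c_n$ be positive integers. Let $f$ be an isolated singularity of order at least $1$ for the weights $1/c_i$, with principal part $p$. For $r\geq1$ put $I_r=\{i: c_i\mid r\}$, and let $p_r$ be the restriction of $p$ to $\C^{I_r}$. Suppose that, for all $r<m$, the polynomial $p_r$ has no critical point outside the origin. Then
$$\Lambda_m(f)=\chi(p_m^{-1}(1)).$$
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:DL}. Write $\gamma_i=\sum_l\gamma_{i,l}\tau^l$, and define the \emph{level} of $\gamma$ as $\min_ic_i\ord\gamma_i$. It is an integer or infinite. If the level is at least $r$, put $u=(\gamma_{i,r/c_i})_{i\in I_r}$. Then
$$f(\gamma)=p_r(u)\tau^r+\text{higher order terms},$$
and the level equals $r$ if and only if $u\neq0$. So the part of $X_m$ of level at least $m$ is the product of $p_m^{-1}(1)$ with an affine space.

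It remains to see that the part of level $r<m$ has Euler characteristic $0$. The map $\gamma\mapsto u$ sends it to $B=p_r^{-1}(0)\setminus\{0\}$.

Give the coefficient $\gamma_{i,l}$, where $l\geq r/c_i$, the \emph{excess} $l-r/c_i$. Let $1\leq j\leq m-r$. A monomial of $f$ of weight $\omega\geq1$ contributes to the coefficient of $\tau^{r+j}$ products of total excess $r+j-r\omega\leq j$. Hence this coefficient has the form
$$\sum_{i\in I_r}\partial_ip_r(u)\,\gamma_{i,\,r/c_i+j}+R_j,$$
where $R_j$ involves no $\gamma_{i,\,r/c_i+j'}$ with $i\in I_r$ and $j'\geq j$.

Given $u\in B$, choose $i$ with $\partial_ip_r(u)\neq0$. The equations of $X_m$ express $\gamma_{i,\,r/c_i+j}$, for $j=1,\dots,m-r$ in turn, as polynomials in the remaining coefficients. So every fiber over $B$ is an affine space. Finally $\chi(B)=0$, because $\C^*$ acts on $B$ without fixed points.
\end{proof}

\begin{lemma}\label{lem:bound}
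Let $0\leq l\leq n$ and $m\geq3$, and let $a_1,\dots,a_l$ be integers between $3$ and $m$. Let $f$ be an isolated singularity of order at least $1$ for the weights $(1/a_1,\dots,1/a_l,1/m,\dots,1/m)$, whose principal part $p$ involves only $x_1,\dots,x_l$. Put
$$e_r=\prod_{i\leq l,\ a_i\mid r}(a_i-1),$$
and suppose that $|1-\Lambda_r(f)|=e_r$ for all $r<m$. Then $|1-\Lambda_m(f)|\leq e_m$. If equality holds, then the restriction $q$ of $p$ to the variables $x_i$ with $i\leq l$ and $a_i\mid m$ has no critical point outside the origin.
\end{lemma}

\begin{proof}
We claim that, for $r<m$, the polynomial $p_r$ has no critical point outside the origin. Its variables are the $x_i$ with $i\leq l$ and $a_i\mid r$. If the claim holds below $r$, then Lemma \ref{lem:arcs} gives $|1-\chi(p_r^{-1}(1))|=e_r$. The case of equality in Theorem \ref{thm:C} then gives the claim for $r$.

Now Lemma \ref{lem:arcs} applies to $m$. The set $p_m^{-1}(1)$ is the product of $q^{-1}(1)$ with an affine space, so $\Lambda_m(f)=\chi(q^{-1}(1))$. Apply Theorem \ref{thm:C} to $q$.
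\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $b_i=a_i$ for $i\leq l$ and $b_{l+1}>a_{l+1}$. Put $m=a_{l+1}$. Replacing $1/b_i$ by $1/m$ for $i>l$ strictly increases the weight of every monomial which involves one of these variables. By this and \eqref{eq:MO}, the hypotheses of Lemma \ref{lem:bound} hold. But \eqref{eq:MO} also gives
$$|1-\Lambda_m(f)|\geq(m-1)e_m>e_m,$$
a contradiction. The last assertion is \ref{bloc:known}(2).
\end{proof}

\begin{remark}
The condition $a_1\geq3$ is needed in Theorem \ref{thm:B}. The germ $x^2y+y^2z+z^3x$ has multiplicity $3$ and weights $4/13,5/13,3/13$. By \eqref{eq:MO} it has the same Lefschetz numbers as $x^2+y^2+z^{13}$.
\end{remark}

\section{Specialization theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $w$ be admissible with $w_1<1/2$. Let $f$ be an isolated singularity which is the limit of a sequence of semi-quasi-homogeneous germs $f_\nu$ of type $w$. If the monodromies of $f$ and of the $f_\nu$ have the same characteristic polynomial, then $f$ is semi-quasi-homogeneous of type $w$.
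\end{thm}

We fix some conventions and prove two lemmas. For each $\nu$, choose a filtration $F_\nu$ of type $w$ with $f_\nu\in F_\nu^1$. We allow two operations:
\begin{enumerate}
\item passing to a subsequence;
\item rewriting $f_\nu$ and $F_\nu$ in coordinates $Z^\nu$, and $f$ in coordinates $Z$, where $Z^\nu\to Z$.
\end{enumerate}
Both preserve the hypotheses and the conclusion, because composition and inversion of coordinate changes are continuous.

Let $K$ be the number of weights greater than $2w_n$. Call $k\leq K$ a \emph{break} if $k=0$ or $w_k>w_{k+1}$. Note that $K<n$ and that $K$ is a break. We say that \emph{stage $k$ is reached} if $x_i\in F_\nu^{w_i}$ for all $i\leq k$ and all $\nu$.

\begin{lemma}\label{lem:normal}
Suppose that stage $k$ is reached, where $k$ is a break. After allowed operations which do not change $x_1,\dots,x_k$, each $F_\nu$ has adapted coordinates
$$(x_1,\dots,x_k,Y^\nu_{k+1},\dots,Y^\nu_n)$$
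with the following properties.
\begin{enumerate}
\item The $Y^\nu_j$ depend only on $x_{k+1},\dots,x_n$.
\item For each $j>k$, the linear parts of $Y^\nu_{k+1},\dots,Y^\nu_j$ span the same space as $x_{k+1},\dots,x_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be adapted to $F_\nu$. For $c>0$, the image of $F_\nu^c$ in $\mm/\mm^2$ is spanned by the $Y_j$ with $w_j\geq c$. Since $k$ is a break, $x_1,\dots,x_k$ and $Y_1,\dots,Y_k$ have the same span in $\mm/\mm^2$.

For $j>k$, let $Y^\nu_j$ be $Y_j$ with $x_1,\dots,x_k$ set to $0$. The difference $Y_j-Y_j^\nu$ lies in the ideal $(x_1,\dots,x_k)\subset F_\nu^{w_j}$. So we obtain a coordinate system, and it is adapted by Lemma \ref{lem:adapted}. By the Gram--Schmidt process, (2) holds after a unitary change of $x_{k+1},\dots,x_n$ depending on $\nu$. These changes converge along a subsequence.
\end{proof}

\begin{lemma}\label{lem:step}
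Let $k<l$ be consecutive breaks. If stage $k$ is reached, then stage $l$ is reached after allowed operations.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:normal}. Since $w$ is admissible and $w_1<1/2$, the numbers $a_i=1/w_i$ with $i\leq l$ are integers, at least $3$. Put $m=a_{k+1}=\dots=a_l$, and consider the weights
$$v=(w_1,\dots,w_k,1/m,\dots,1/m).$$
We have $v_j=w_j$ for $j\leq l$ and $v_j>w_j$ for $j>l$.

\emph{Step 1. The principal part of $f$ for $v$.} Expand $f_\nu$ in the adapted coordinates. Every monomial has $v$-weight at least $1$, and greater than $1$ if it involves some $Y_j^\nu$ with $j>l$. Each $Y^\nu_j$ is a linear form in $x_{k+1},\dots,x_j$ plus terms of $v$-weight at least $2/m$. So in the coordinates $x$ the germ $f_\nu$ has order at least $1$ for $v$, and its principal part involves only $x_1,\dots,x_l$. These conditions say that certain coefficients vanish, so they hold for $f$ too. Let $p$ be the principal part of $f$.

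\emph{Step 2. The monodromy.} If $r\leq m$ and $j>l$, then $0<rw_j<1$. So \eqref{eq:MO} and the hypothesis give $|1-\Lambda_r(f)|=e_r$ for all $r\leq m$, in the notation of Lemma \ref{lem:bound}. By that lemma $q$ has no critical point outside the origin. The origin is a critical point of $q$, and $x_{k+1},\dots,x_l$ are among its variables. Hence
\begin{equation}\label{eq:nocyl}
\partial_\eta p\neq0\quad\text{for every nonzero constant field }\ \partial_\eta=\sum_{k<j\leq l}\eta_j\partial_j .
\end{equation}

\emph{Step 3. Derivatives of $f$.} Let $\Gamma$ be the set of multi-indices $\gamma$ with $\sum\gamma_iv_i=1-1/m$. For $\gamma\in\Gamma$ the polynomial $\partial^\gamma p$ has weight $1/m$, so it is a linear form in $x_{k+1},\dots,x_l$. Modulo $x_1,\dots,x_k$, it is the linear part of $\partial^\gamma f$.

These forms span $\langle x_{k+1},\dots,x_l\rangle$. Otherwise there is $\eta\neq0$ with $\partial^\gamma\partial_\eta p=0$ for all $\gamma\in\Gamma$. Since $\partial_\eta p$ has weight $1-1/m$, all its coefficients then vanish, contrary to \eqref{eq:nocyl}. So we may choose $\gamma^{k+1},\dots,\gamma^l\in\Gamma$ such that
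$$Z=\bigl(x_1,\dots,x_k,\ \partial^{\gamma^{k+1}}f,\dots,\partial^{\gamma^l}f,\ x_{l+1},\dots,x_n\bigr)$$
is a coordinate system.

\emph{Step 4. Derivatives of $f_\nu$.} We use property (1) of Lemma \ref{lem:normal}. For $i\leq k$, the derivation $\partial_i$ is the same in the coordinates $x$ and in the adapted ones. For $i>k$, it is a combination with holomorphic coefficients of the $\partial/\partial Y_j^\nu$ with $j>k$, and for these $w_j\leq1/m$. In both cases
$$\partial_iF_\nu^c\subset F_\nu^{c-v_i}.$$
Therefore $\partial^\gamma f_\nu\in F_\nu^{1/m}$ for all $\gamma\in\Gamma$.

Define $Z^\nu$ like $Z$, with $f_\nu$ in place of $f$. Its entries vanish at the origin and $Z^\nu\to Z$, so it is a coordinate system for large $\nu$. We have $Z_i^\nu\in F_\nu^{w_i}$ for all $i\leq l$. In these coordinates stage $l$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Stage $0$ is an empty condition. By Lemma \ref{lem:step} we reach stage $K$, and we then apply Lemma \ref{lem:normal}. For $j>K$, the coordinate $x_j$ is a linear combination of $Y^\nu_{K+1},\dots,Y^\nu_j$ modulo $\mm^2$. Moreover
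$$\mm^2\subset F_\nu^{2w_n}\subset F_\nu^{w_j}.$$
So $x_j\in F_\nu^{w_j}$ for all $j$. By Lemma \ref{lem:adapted}, the coordinates $x$ are adapted to every $F_\nu$. Thus each $f_\nu$ has order at least $1$ for $w$ in these coordinates, and so does $f$. Since $\mu(f)=\mu(f_\nu)=\prod(1/w_i-1)$, we conclude by \ref{bloc:known}(2).
\end{proof}

\begin{cor}\label{cor:family}
Let $w$ be admissible. If one member of a $\mu$-constant family is semi-quasi-homogeneous of type $w$, then all of them are. In particular, each member has a smooth $\mu$-constant stratum.
\end{cor}

\begin{proof}
Let $U\subset[0,1]$ be the set of $s$ for which $f_s$ is semi-quasi-homogeneous of type $w$. It is open by \ref{bloc:known}(3). Let $s_0$ lie in its closure. We may assume that $\mu>1$.

By the splitting lemma with parameters, for $s$ near $s_0$ the germ $f_s$ is right equivalent to a fixed sum of squares plus a germ $g_s$ in the remaining variables. Here $g_s$ is a $\mu$-constant family and $g_{s_0}\in\mm^3$. By constancy of the multiplicity, $g_s\in\mm^3$ for all these $s$.

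By \ref{bloc:split}, the $g_s$ with $s\in U$ are semi-quasi-homogeneous of type $w'$. These weights are admissible and smaller than $1/2$. By \ref{bloc:families}, Theorem \ref{thm:main} applies to $g_{s_0}$. So $s_0\in U$, and $U=[0,1]$. The last assertion is \ref{bloc:known}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The weights $1/a_i$, put in decreasing order, are admissible. So Corollary \ref{cor:family} gives one implication. For the other, a semi-quasi-homogeneous germ is joined to its principal part by a $\mu$-constant family. The principal parts with an isolated critical point form a Zariski open subset of a vector space, which is path connected. The group of coordinate changes is path connected as well.
\end{proof}

\begin{remark}
Admissibility is used in Step 2 of Lemma \ref{lem:step}, where the variables of weight $w_j$ are detected by $h^{1/w_j}$. When $1/w_j$ is not an integer, as for the weight $7/24$ of $x$ in $x^3y+y^8$, there is no such iterate. We do not know whether Corollary \ref{cor:family} holds for all weights in all dimensions.
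\end{remark}

\begin{example}\label{ex:final}
Consider the family
$$f_s=z^3+(y^2+sx)^4+y^9+x^5 .$$
For $s\neq0$ take the coordinates $(z,u,y)$, where $u=y^2+sx$, with weights $w=(1/3,1/4,1/9)$. The term $x^5=(u-y^2)^5/s^5$ has order $10/9$. So $f_s$ is semi-quasi-homogeneous of type $w$, with $\mu=48$. As $s\to0$ the coordinate $u$ tends to $y^2$, which is not a coordinate.

The limit $f_0=z^3+x^5+y^8+y^9$ is an isolated singularity of the same multiplicity. It has order at least $1$ for $w$ in no coordinate system. Indeed, along the third axis of such a system $f_0$ would vanish to order at least $9$, and its partial derivatives to order at least $6$. The second condition forces $\ord z\geq3$ and $\ord x\geq2$, hence $\ord y=1$. But then $\ord f_0=8$.

Here $K=2$. The construction in Lemma \ref{lem:step} reaches stage $1$, since $\Lambda_3=3$ for all $s$, and it produces the coordinate $\partial_z^2f_s=6z$. For $s\neq0$ the next coordinate would be $\partial_x^3f_s=24s^3u+60x^2$, whose linear part vanishes in the limit. The monodromy records this: $\Lambda_4(f_s)=4$ for $s\neq0$, while $\Lambda_4(f_0)=0$. Accordingly the Milnor number jumps to $\mu(f_0)=56$.
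\end{example}

\begin{thebibliography}{ATW}
\bibitem[AC]{AC} N.~A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv. 50 (1975), 233--248.
\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, Functorial embedded resolution via weighted blowings up, Algebra Number Theory 18 (2024).
\bibitem[Beh]{Beh} K.~Behrend, Donaldson--Thomas type invariants via microlocal geometry, Ann. of Math. 170 (2009), 1307--1338.
\bibitem[DL]{DL} J.~Denef and F.~Loeser, Lefschetz numbers of iterates of the monodromy and truncated arcs, Topology 41 (2002), 1031--1040.
\bibitem[FP]{FP} J.~Fern\'andez de Bobadilla and T.~Pe{\l}ka, Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families, Ann. of Math. 200 (2024), 153--299.
\bibitem[FT]{FT} M.~Furuya and M.~Tomari, A characterization of semi-quasihomogeneous functions in terms of the Milnor number, Proc. Amer. Math. Soc. 132 (2004), 1885--1890.
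\bibitem[GHP]{GHP} G.-M.~Greuel, C.~Hertling and G.~Pfister, Moduli spaces of semiquasihomogeneous singularities with fixed principal part, arXiv:alg-geom/9503013.
\bibitem[Gre]{Gre} G.-M.~Greuel, Constant Milnor number implies constant multiplicity for quasihomogeneous singularities, Manuscripta Math. 56 (1986), 159--166.
\bibitem[Her]{Her} C.~Hertling, Frobenius manifolds and moduli spaces for singularities, Cambridge Tracts in Math. 151, 2002.
\bibitem[LR]{LR} L\^e D.~T. and C.~P.~Ramanujam, The invariance of Milnor's number implies the invariance of the topological type, Amer. J. Math. 98 (1976), 67--78.
\bibitem[Mas]{Mas} D.~Massey, L\^e cycles and hypersurface singularities, Lecture Notes in Math. 1615, 1995.
\bibitem[MO]{MO} J.~Milnor and P.~Orlik, Isolated singularities defined by weighted homogeneous polynomials, Topology 9 (1970), 385--393.
\bibitem[Mor]{Mor} M.~Morse, Singular points of vector fields under general boundary conditions, Amer. J. Math. 51 (1929), 165--178.
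\bibitem[MS]{MS} E.~Miller and B.~Sturmfels, Combinatorial commutative algebra, Graduate Texts in Math. 227, 2005.
\bibitem[OAI]{OAI} OpenAI, Topological triviality of $\mu$-constant families of surface singularities, preprint, 2026, github.com/openai/math.
\bibitem[OS]{OS} D.~O'Shea, Topologically trivial deformations of isolated quasihomogeneous hypersurface singularities are equimultiple, Proc. Amer. Math. Soc. 101 (1987), 260--262.
\bibitem[PP]{PP} A.~Parusi\'nski and P.~Pragacz, Characteristic classes of hypersurfaces and characteristic cycles, J. Algebraic Geom. 10 (2001), 63--79.
\bibitem[PS]{PS} P.~Portilla Cuadrado and B.~Sigur{\dh}sson, Mixed t\^ete-\`a-t\^ete twists as monodromies associated with holomorphic function germs, arXiv:1712.05988.
\bibitem[Var]{Var} A.~N.~Varchenko, A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure, Moscow Univ. Math. Bull. 37 (1982), no.~6, 30--33.
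\end{thebibliography}

\end{document}
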